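\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Kostant's problem for $1234$-avoiding permutations and for hypersurface orbital varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
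\maketitle

\begin{abstract}
We solve Kostant's problem for all simple highest weight $\gl_n$-modules indexed by
$1234$-avoiding permutations. The answer is positive exactly when the column word of the
associated tableau is a concatenation of the words $1$, $123$, $1213$ and $1(123)^k2$.
We also solve the problem for the primitive ideals attached to hypersurface orbital
varieties, and show that a positive answer passes from an element of the dual canonical
basis to its factors. The main tools are homological duality and the Jantzen filtration.
\end{abstract}

\section{Introduction and notation}\label{s1}

Let $\fg=\gl_n(\CC)=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ and $U=U(\fg)$.
For $\fg$-modules $M$ and $N$, the linear maps from $M$ to $N$ which are locally finite
under the adjoint action form a $U$-bimodule $\LL(M,N)$. Kostant's problem, see \cite{Jo1},
is the following question:
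\vspace{3mm}

{\em Given a simple module $M$, is the natural map $U\to\LL(M,M)$ onto?}
\vspace{3mm}

We call $M$ {\em positive} if it is, and {\em negative} otherwise. The question is open
for the simple highest weight modules $L(w\cdot 0)$, $w\in S_n$. Positive families were
found in \cite{Jo1,GJ}, and by Mazorchuk in \cite{Ma}, which is our starting point. The
answer depends only on the recording tableau of $w$, see \cite{MS}, and is almost always
negative, see \cite{CM1}. It has been determined for $n\leq 7$ in \cite{CM2}, for the
shapes $(n-2,1,1)$ and $(n-3,2,1)$ in \cite{CM4}, and for tableaux with at most two rows,
that is for $321$-avoiding permutations, in \cite{MMM} (see also \cite{KoM}).

Here we determine it for all tableaux with at most three columns, that is for all
$1234$-avoiding permutations, and for a family with arbitrarily many rows and columns.
The general case remains open.

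For $a=(a_1,\dots,a_n)\in\CC^n$ let $\Delta(a)$ be the Verma module with highest weight
$(1-a_1,\dots,n-a_n)$ and $L(a)$ its simple top. Thus $e=(1,\dots,n)$ gives the trivial
module. A {\em tableau} has integer entries which increase strictly along rows and weakly
down columns. For $a\in\ZZ^n$ let $P(a)$ and $Q(a)$ be the insertion and recording tableaux
for the row insertion in which $x$ bumps the leftmost entry $\geq x$. By Joseph's
classification, $\Ann L(a)$ and $P(a)$ determine each other. We call a tableau $T$
{\em positive} if the modules $L(a)$ with $P(a)=T$ are positive; by Lemma~\ref{split} the
choice of $a$ does not matter. The tableau of $L(w\cdot0)$ is $Q(w)$. By Lemma~\ref{wall},
standard tableaux account for all regular integral highest weights.

The {\em column word} of a standard tableau is $\gamma_1\dots\gamma_n$, where $\gamma_i$ is
the column containing $i$. This identifies standard tableaux with {\em lattice words}, that is
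words in which, for every $j$, each prefix contains at least as many letters $j$ as letters $j+1$.
Our main result is:

\begin{theorem}\label{tmain}
A standard tableau with at most three columns is positive if and only if its column word is
a concatenation of words from the list
\begin{equation}\label{list}
1,\qquad 123,\qquad 1213,\qquad 1(123)^k2\quad (k\geq 0).
\end{equation}
\end{theorem}

The proof rests on two results which hold for any number of columns. Write $\langle b\rangle$
for the word $12\dots b$. For $r\geq0$ and positive integers $c,b_1,\dots,b_r$ with all
$b_i\neq c$, let $T(c;b_1,\dots,b_r)$ be the standard tableau with column word
\[
\langle c\rangle\langle b_1\rangle\cdots\langle b_r\rangle\langle c-1\rangle\,(c+1).
\]

\begin{theorem}\label{thyp}
The tableau $T(c;b_1,\dots,b_r)$ is positive if and only if no $b_i$ equals $c-1$ or $c+1$.
\end{theorem}

Up to adding words $\langle b\rangle$ at both ends, which does not affect the answer, these
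are the tableaux of all orbital varieties of codimension one in the nilradical of a parabolic
subalgebra, see \cite[Section~2]{JM}. The case $r=0$ is contained in \cite{Ma}.

We write $d(M)$ for the Gelfand--Kirillov dimension of $M$, with $d(0)=-\infty$, and call it
the {\em dimension} of $M$.

\begin{theorem}\label{tfac}
Let $L_1$ and $L_2$ be simple modules with integral highest weights over $\gl_p$ and $\gl_q$,
where $p+q=n$, and let $M$ be parabolically induced from $L_1\otimes L_2$. Assume that, counted
with multiplicity, $M$ has exactly one composition factor $L$ of dimension $d(M)$. If $L$ is
positive, then so are $L_1$ and $L_2$.
\end{theorem}

Section~\ref{s2} lists the known results that we use. In Section~\ref{s3} we prove
Theorem~\ref{tfac}. Theorem~\ref{thyp} is proved in Section~\ref{s4}, and Theorem~\ref{tmain}
is deduced in Section~\ref{s5}. In Section~\ref{s6} we count the positive tableaux.

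\section{Preliminaries about the category $\OO$}\label{s2}

Let $\OO_0$ be the principal block of the category $\OO$. A module is {\em pure} if all its
non-zero submodules have the same dimension. The dimension of an element of the Grothendieck
group is the largest dimension of a simple module occurring in it. The group $S_n$ acts on
words by permuting positions. We use the following facts.

\begin{enumerate}[(I)]
\item\label{adj} We have $\Hom(X,\LL(M,N))\cong\Hom_\fg(X\otimes_UM,N)$ for a Harish-Chandra
bimodule $X$, and $\Hom_\fg(V,\LL(M,N))\cong\Hom_\fg(V\otimes M,N)$ for a finite-dimensional
module $V$. The algebra $U$ maps onto $\LL(\Delta,\Delta)$ for every dominant Verma module
$\Delta$. See \cite[Kapitel~6]{Ja2}.

\item\label{bg} The functor ${}_-\otimes_U\Delta(e)$ is an equivalence onto $\OO_0$ from the
category of Harish-Chandra bimodules with trivial central character on the right and generalized
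trivial central character on the left. It halves dimensions. The simple bimodule corresponding
to $L(a)$ has left and right annihilators with tableaux $P(a)$ and $Q(a)$. If $J$ is the left
or right annihilator of a Harish-Chandra bimodule $S$, then $d(U/J)=d(S)$. See \cite{BG} and
\cite[Kapitel~6, 7, 10]{Ja2}.

\item\label{frac} For $L=L(a)$, $a\in\ZZ^n$, the rings $A=U/\Ann L$ and $\LL(L,L)$ have the
same ring of fractions, so that $d(\LL(L,L)/A)<d(A)$. This uses type $A$. See
\cite[Section~9]{Jo1} and \cite[Kapitel~12]{Ja2}.

\item\label{dual} The functor $\mathrm{R}\!\Hom_U({}_-,U)$ is a duality on the bounded derived
category of finitely generated modules. Regard $E^j(M)=\Ext^j_U(M,U)$ as a left module via the
principal anti-automorphism. For $0\neq M\in\OO$ put $j(M)=\dim\fg-d(M)$. Then $E^j(M)=0$ for
$j<j(M)$. The module $\DD M=E^{j(M)}(M)$ is pure of dimension $d(M)$ and has as many composition
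factors of this dimension as $M$. The module $M$ is pure if and only if $E^jE^j(M)=0$ for all
$j\neq j(M)$. See \cite[Chapter~2]{Bj}. The functors $E^j$ preserve $\OO_0$, and for a parabolic
subalgebra $\fp=\fl\oplus\fu$ and an $\fl$-module $N$ in $\OO$ the Koszul resolution gives
\[
E^j(U\otimes_{U(\fp)}N)\cong U\otimes_{U(\fp)}
\big(E^{j-\dim\fu}_{\fl}(N)\otimes\Lambda^{\dim\fu}\fu^*\big).
\]
In particular, modules induced from simple modules are pure.

\item\label{av} For a standard tableau $T$, the orbital variety $\VV(T)$ is the closure of the
set of $x\in\mathfrak{n}_+$ such that, for each $k$, the Jordan block sizes of the upper left
$k\times k$ corner of $x$ are the column lengths of the part of $T$ with entries $\leq k$. It is
irreducible of dimension $\binom n2-\sum_i(\gamma_i-1)$. For a permutation $a$, the associated
variety of $L(a)$ contains $\VV(Q(a))$ and has the same dimension. See \cite{Jo2,St}.

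\item\label{perm} The action $w[\Delta(a)]=[\Delta(wa)]$ of $S_n$ on the Grothendieck group of
$\OO_0$ preserves the dimension of every element. See \cite[Kapitel~9, 14]{Ja2}.

\item\label{pattern} A concatenation of positive lattice words is positive, see \cite{Ka}. If
$\gamma_1\dots\gamma_n$ is a positive lattice word, then $Q(\gamma_p\dots\gamma_q)$ is positive
for all $p\leq q$. This is the theorem on consecutive patterns, \cite[Theorem~A]{CM3}, because
the recording tableau of a lattice word has that word as its column word.

\item\label{can} For a finite set $I\subset\ZZ$ let $[I]$ be the minor of a generic matrix
$(x_{ij})$ with rows $1,\dots,|I|$ and columns $I$. The dual canonical basis at $q=1$ consists of
linearly independent polynomials $\mathsf{b}_T$, indexed by tableaux. The leading monomial of
$\mathsf{b}_T$ is $\prod x_{ij}$, taken over the entries $j$ of each column $i$ of $T$. On the
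Grothendieck group of an integral parabolic category $\OO$, consider the linear map which sends
the generalized Verma module whose word has increasing blocks $I_1,\dots,I_k$ to
$[I_1]\cdots[I_k]$. It sends a simple module $L(a)$ of maximal dimension to $\mathsf{b}_{P(a)}$,
and the other simple modules to zero. See \cite[Theorem~26]{Br} and \cite[Chapter~4]{BK}.

\item\label{caldero} If a quantum flag minor $q$-commutes with an element of the dual canonical
basis, then their product belongs to this basis up to a power of $q$, see \cite{Ca}.
\end{enumerate}

The next lemma is a variant of the criterion of K{\aa}hrstr\"om and Mazorchuk \cite{KM}.

\begin{lemma}\label{split}
Let $L=L(a)$, $a\in\ZZ^n$, and $A=U/\Ann L$. Then $L$ is positive if and only if every exact
sequence $0\to A\to E\to S\to0$ of Harish-Chandra bimodules with $d(S)<d(A)$ splits. For
$L\in\OO_0$ and $X=A\otimes_U\Delta(e)$, this is equivalent to $\Ext^1_\OO(S,X)=0$ for all
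$S\in\OO_0$ with $d(S)<d(X)$.
\end{lemma}

\begin{proof}
If $d(S)<d(A)$, then by \eqref{bg} neither the left annihilator $J$ nor the right annihilator
$J'$ of $S$ kills $L$. Hence $S\otimes_UL=S\otimes_UJ'L=0$. In particular, $\LL(L,L)$ has no
non-zero subbimodule of dimension less than $d(A)$. So if the sequence with $E=\LL(L,L)$ splits,
then $L$ is positive by \eqref{frac}.

Conversely, take any such sequence. The module $\mathrm{Tor}_1^U(S,L)$ is killed by $J$, so it
maps to zero in $A\otimes_UL=L$. Therefore $L\to E\otimes_UL$ is an isomorphism. By \eqref{adj},
its inverse gives a map $E\to\LL(L,L)$ extending the inclusion of $A$. If $L$ is positive, this
map splits the sequence. The last claim follows from these two arguments and \eqref{bg}.
\end{proof}

\section{Operations which preserve positivity}\label{s3}

\begin{lemma}\label{wall}
\begin{enumerate}[(a)]
\item Relabelling the entries of a tableau by a strictly increasing map does not affect positivity.
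\item Let $T$ be a positive standard tableau in which $i+1$ lies in a lower row than $i$. Then
replacing the entry $i+1$ by $i$ gives a positive tableau.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the new tableau is that of $\theta L$, where $L$ has the old tableau and
$\theta=\mathrm{pr}_{\chi}(V\otimes{}_-)$ is a translation within a facet or onto a wall, see
\cite[4.12]{Ja2}. This functor sends the dominant Verma module $\Delta$ to a dominant Verma
module. For a bimodule $X$, let $\Theta X$ be the summand of $\mathrm{End}_\CC(V)\otimes X$ with
generalized central character $\chi$ on both sides. Then $\Theta$ is exact and
$\Theta\LL(M,M)=\LL(\theta M,\theta M)$.

If $L$ is positive, then $\LL(\Delta,\Delta)=U/\Ann\Delta$ maps onto $\LL(L,L)$. Applying
$\Theta$, we get a surjection $\LL(\theta\Delta,\theta\Delta)\to\LL(\theta L,\theta L)$ which
preserves the identity. By \eqref{adj}, $\theta L$ is positive. In (a) the two tableaux can be
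interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tfac}]
Let $\fl=\gl_p\oplus\gl_q$ and $\fg=\fu_-\oplus\fl\oplus\fu$. Put $K=L_1\otimes L_2$ and let $B$
be the image of $U(\fl)$ in $\LL(K,K)$. Fix a simple finite-dimensional $\fg$-module $V$ and set
\[
\alpha=\dim\Hom_\fl(V,B),\qquad \beta=\dim\Hom_\fl(V,\LL(K,K)).
\]
For $t\in\CC$ let $K_t$ be $K$ twisted by $t$ times the trace on $\gl_q$, and let $M_t$ be the
induced module. Let $H_t=\Hom_\fg(V\otimes M_t,M_t)$ and let $H_t'\subset H_t$ be the image of
$\Hom_\fg(V,U)$.

Suppose $t\notin\ZZ$. By the linkage principle, the highest weight of every composition factor of
$M_t$ agrees with that of $K_t$ on the centre of $\fl$. Hence $M_t$ is simple, and so isomorphic
to the dual generalized Verma module. Frobenius reciprocity shows that restriction to
$V\otimes K_t$, followed by projection onto $M_t/\fu_-M_t=K_t$, is an isomorphism
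$H_t\cong\Hom_\fl(V\otimes K,K)$. Since $U=U(\fl)\oplus(\fu_-U+U\fu)$, it takes $H_t'$ into
$\Hom_\fl(V,B)$. Thus $\dim H_t=\beta$ and $\dim H'_t\leq\alpha$.

Identify all $M_t$ with $U(\fu_-)\otimes K$, so that the action is polynomial in $t$. Evaluation
at the highest weight vector embeds $H_t$ into a fixed finite-dimensional subspace of
$V^*\otimes U(\fu_-)\otimes K$. There $H_t$ is cut out by linear equations, and $H_t'$ is spanned
by vectors, all depending polynomially on $t$. By semicontinuity,
\[
\dim H_0\geq\beta,\qquad \dim H'_0\leq\alpha.
\]

The module $M=M_0$ is pure by \eqref{dual}, so $L$ is its socle and $d(M/L)<d(M)$. It follows
that $\Hom_\fg(V\otimes(M/L),M)=0$ and $\Hom_\fg(V\otimes L,M/L)=0$. Hence $H_0$ embeds into
$\Hom_\fg(V\otimes L,L)$. As $L$ is positive and $\Ann M\subset\Ann L$, we obtain
\[
\beta\leq\dim H_0\leq\dim\Hom_\fg(V,U/\Ann L)\leq\dim H'_0\leq\alpha.
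\]
Every simple $\fl$-submodule of $\LL(K,K)$ occurs in some $V$, so $B=\LL(K,K)$. This algebra
contains $\LL(L_1,L_1)\otimes\LL(L_2,L_2)$, and the claim follows.
\end{proof}

\begin{corollary}\label{cfac}
If $\mathsf{b}_T=\mathsf{b}_{T_1}\mathsf{b}_{T_2}$ and $T$ is positive, then $T_1$ and $T_2$ are
positive.
\end{corollary}

\begin{proof}
Let $L_i$ be the simple module whose word lists the rows of $T_i$ from bottom to top. It has
maximal dimension in the parabolic category given by these row lengths. The map in \eqref{can}
takes parabolic induction to multiplication. So the module induced from $L_1\otimes L_2$ has
exactly one composition factor of maximal dimension, and its tableau is $T$. Now apply
Theorem~\ref{tfac}.
\end{proof}

{\em {\bf Question.} Let $\mathsf{b}_T=\mathsf{b}_{T_1}\cdots\mathsf{b}_{T_k}$ with $k\geq2$,
and assume that the tableaux of all products $\mathsf{b}_{T_i}\mathsf{b}_{T_j}$, $i<j$, are
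positive. Is $T$ positive?}

\section{Proof of Theorem~\ref{thyp}}\label{s4}

We realize the primitive quotient as the cokernel of a map between two scalar generalized Verma
modules. Homological duality then turns Lemma~\ref{split} into a statement about composition
factors, which the Jantzen sum formula decides.

Fix $T=T(c;b_1,\dots,b_r)$. Put $s=r+1$ and $(n_0,\dots,n_s)=(c,b_1,\dots,b_r,c)$. Let
$\fp=\fl\oplus\fu$ be the standard parabolic subalgebra with these block sizes, $W_\fl$ the Weyl
group of $\fl$, and $m=\dim\fu$. For $z=(z_0,\dots,z_s)\in\CC^{s+1}$, let $a(z)$ be the word
whose $i$-th block is $(z_i+1,\dots,z_i+n_i)$. Let $M(z)$ be the quotient of $\Delta(a(z))$
induced from a character of $\fp$. Write $z'$ for $z$ with $z_0$ and $z_s$ interchanged.

The module $M(z)$ is free of rank one over the domain $U(\fu_-)$. So it has simple socle, which
is its only composition factor of dimension $m$, and non-zero maps between such modules are
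injective.

We recall the case of two blocks of arbitrary sizes $p$ and $q$, see \cite{FK}. Here
$M(z_0,z_1)$ is the space of polynomials on $p\times q$ matrices. It is a multiplicity-free sum
of simple $\gl_p\oplus\gl_q$-modules indexed by partitions $\nu$ with at most $\min(p,q)$ parts.
On the summand $\nu$, the contravariant form is a fixed non-degenerate form times
\[
\prod_{(i,j)\in\nu}(g+i-j),\qquad g=z_1-z_0-p.
\]
Hence the $h$-th term $M^h$ of the Jantzen filtration of $M=M(z_0,z_1)$ consists of the summands
$\nu$ having at least $h$ boxes with $j-i=g$. This has two consequences.
\begin{enumerate}[(A)]
\item\label{twoA} If $g\in\ZZ_{\geq0}$, then $M^h=0$ for $h>\min(p,q)$, and
\[
d(M/M^h)=pq-(p-h+1)(q-h+1),\qquad 1\leq h\leq\min(p,q).
\]
\item\label{twoB} If $p=q$ and $k=z_1-z_0\in\ZZ_{>0}$, then the last non-zero term is generated
by $\det^k$ and is isomorphic to $M(z_1,z_0)$.
\end{enumerate}

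We return to $\fp$. The parabolic group has a dense orbit on $\fu$, so a semi-invariant in
$\CC[\fu]$ is determined by its weight up to a scalar. There is a semi-invariant $f$ whose weight
is $-1$ on the first block, $1$ on the last, and $0$ elsewhere, namely the Benlolo--Sanderson
invariant \cite{BS}. It is irreducible because all $b_i\neq c$, see
\cite[Proposition~3.15]{JM} or \cite[3.6.3, 5.3]{FJ}. Let $\VV\subset\fu$ be its zero set.

Quotients of the following kind were used by Joseph and Melnikov \cite{JM} to quantize $\VV$.

\begin{lemma}\label{embed}
If $k=z_s-z_0\in\ZZ_{>0}$, there is an embedding $M(z')\to M(z)$. Its cokernel $X(z)$ satisfies
$\gr X(z)\cong\CC[\fu]/(f^k)$.
\end{lemma}

\begin{proof}
Suppose first that $z_0,\dots,z_r$ are distinct modulo $\ZZ$. By \cite[Theorem~11]{So}, the block
of $M(z)$ is equivalent to a block for $\gl_{2c}\oplus\bigoplus_i\gl_{b_i}$, compatibly with
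Verma modules. Our two modules are quotients of Verma modules by sums of Verma submodules, so
they correspond to the two modules in \eqref{twoB}, tensored with a character. Hence a non-zero
map exists. Its existence is a Zariski closed condition on $z_1,\dots,z_r$, so it always exists.

We have $\gr M(z)=\CC[\fu]$ for the PBW filtration. The symbol of the generator of $M(z')$ is a
semi-invariant of the same weight as $f^k$, and it generates the ideal $\gr M(z')$.
\end{proof}

Let $x$ be determined by $a(x)=e$, and put $X=X(x)$. Define $y$ by $y_0=0$, $y_s=n-c$ and
$y_i=n-n_i-x_i$ for $1\leq i\leq r$. Then $a(y)$ is a permutation whose first block carries the
smallest letters, whose last block carries the largest, and whose other blocks are in decreasing
order.

\begin{proposition}\label{cm}
\begin{enumerate}[(a)]
\item We have $d(X)=m-1$, $E^j(X)=0$ for $j\neq j(X)$, and $\DD X\cong M(y)/M(y')$.
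\item The module $X$ has exactly one composition factor of dimension $m-1$, and
$X\cong A\otimes_U\Delta(e)$, where $A$ is the primitive quotient with tableau $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{dual}, $E^j(M(z))$ vanishes unless $j=\dim\fg-m$, and then it equals $M(z^\vee)$, where
$z^\vee_i=n-n_i-z_i$. We have $x^\vee=y'$ and $(x')^\vee=y$. Now (a) follows from
Lemma~\ref{embed} and the long exact sequence. In particular, $X$ is pure.

Let $L(a)$ be a composition factor of $X$ of dimension $m-1$. Its associated variety lies in the
irreducible variety $\VV$, so $\VV(Q(a))=\VV$ by \eqref{av}. The weight of $f$ shows that $f$
vanishes on matrices with zero last column. So the upper left $(n-1)\times(n-1)$ corner of a
generic point of $\VV$ is generic in the nilradical with block sizes $(c,b_1,\dots,b_r,c-1)$.
Thus the column word of $Q(a)$ begins with
$\langle c\rangle\langle b_1\rangle\cdots\langle b_r\rangle\langle c-1\rangle$. The dimension
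formula in \eqref{av} forces its last letter to be $c+1$. Hence $Q(a)=T$.

By \eqref{bg}, $X=(U/I)\otimes_U\Delta(e)$ for an ideal $I$, and $J=\Ann L(a)$ contains $I$. The
socle of the bimodule $U/J$ is a subquotient of $U/I$ of maximal dimension with right annihilator
$J$. By \eqref{bg} and the previous paragraph, $J$ has tableau $T$. So $P(a)=Q(a)=T$, and all
composition factors of $X$ of dimension $m-1$ are isomorphic to a single module $L$.

For $N\in\OO$ with $d(N)\leq m-1$, let $\mu(N)\in\ZZ$ be the multiplicity of $\gr N$ along $\VV$.
It is additive and vanishes if $d(N)<m-1$. Choose $z\in\ZZ^{s+1}$ with $z_s-z_0=1$. By \cite{BG},
there is a $\ZZ$-linear combination $\theta$ of projective functors with
$\theta[\Delta(we)]=[\Delta(wa(z))]$ for all $w\in S_n$. Then $\theta[X]=[X(z)]$. Projective
functors do not increase dimension, so Lemma~\ref{embed} gives
\[
1=\mu(X(z))=[X:L]\cdot\mu(\theta[L]).
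\]
Therefore $[X:L]=1$, and $L$ is the socle of $X$ by purity. The quotient $A\otimes_U\Delta(e)$ of
$X$ has dimension $m-1$, so it equals $X$.
\end{proof}

Put $Y=\DD X=M(y)/M(y')$. By \eqref{dual}, $Y$ has simple socle $K$, which is its only
composition factor of dimension $m-1$.

\begin{lemma}\label{crit}
The tableau $T$ is positive if and only if $d(Y/K)\leq m-3$.
\end{lemma}

\begin{proof}
Let $j=j(X)$ and let $S\in\OO_0$ have dimension less than $m-1$. The derived dual of $X$ is $Y$
in degree $j$, while that of $S$ lives in degrees $\geq j+1$. Hence
\[
\Ext^1_U(S,X)\cong\Hom_U(Y,E^{j+1}(S)).
\]
The module $E^{j+1}(S)$ is zero or pure of dimension $m-2$. If $d(Y/K)\leq m-3$, the right hand
side vanishes, and $T$ is positive by Lemma~\ref{split}.

Otherwise $d(Y/K)=m-2$. By biduality, $\DD Y=X$ and $E^{j+1}(Y)=0$. So we have an exact sequence
$0\to X\to\DD K\to\DD(Y/K)\to0$ in $\OO_0$. It does not split because $\DD K$ is pure, and
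$T$ is negative by Lemma~\ref{split}.
\end{proof}

Let $M=M(y)$. Deform $y_i$ to $y_i+\varepsilon_i(t)$, where $\varepsilon_0,\dots,\varepsilon_s$
are distinct polynomials vanishing at $0$. Let $v_{ij}$ be the order of vanishing of
$\varepsilon_i-\varepsilon_j$ at $0$. We get a Jantzen filtration $M=M^0\supset M^1\supset\cdots$
whose layers are self-dual for the usual duality on $\OO$. Jantzen's determinant formula
\cite[Satz~2]{Ja1} gives
\begin{equation}\label{sum}
\sum_{k\geq1}[M^k]=\sum_{i<j}v_{ij}D_{ij},\qquad
D_{ij}=\sum_{\tau}\sum_{w\in W_\fl}\mathrm{sgn}(w)[\Delta(w\tau a(y))].
\end{equation}
Here $\tau$ runs over the transpositions of a position in block $i$ with a position in block $j$
which carries a larger letter. So $D_{ij}=0$ unless $i=0$ or $j=s$. For $y'$ in place of $y$ all
these sums are empty, so $M(y')$ is simple and is the socle of $M$.

\begin{lemma}\label{pairs}
Let $i<j$ with $i=0$ or $j=s$, and put $F_{ij}=\min(n_i,n_j)[M]-D_{ij}$. Then $F_{ij}$ has
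dimension $m-1-|n_i-n_j|$. Moreover, $F_{0s}-[Y]$ has dimension at most $m-4$.
\end{lemma}

\begin{proof}
Let $N$ be the two-block module $M(y_i,y_j)$ over $\gl_{n_i+n_j}$. Define a map $\iota$ on
Grothendieck groups as follows: induce to $\fg$ together with the characters given by the other
blocks of $a(y)$, and then permute positions so that all blocks return to their places. By
\eqref{perm}, $\iota$ raises dimensions by exactly $m-n_in_j$.

We have $\iota[N]=[M]$, and $\iota$ takes the right hand side of the sum formula for $N$ to
$D_{ij}$. Therefore
\[
F_{ij}=\iota\Big(\sum_{h=1}^{\min(n_i,n_j)}[N/N^h]\Big),
\]
and the first claim follows from \eqref{twoA}. For $(i,j)=(0,s)$, the term $h=c$ contributes
$[Y]$ by \eqref{twoB}. The other terms have dimension at most $m-4$ by \eqref{twoA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thyp}]
Assume that $|b_i-c|\geq2$ for all $i$. Take $\varepsilon_k=kt$, so that all $v_{ij}=1$. Let $h$
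be the sum of $\min(n_i,n_j)$ over the pairs in Lemma~\ref{pairs}. Counting the multiplicity of
the socle $M(y')$ in \eqref{sum}, we see that $M^k\neq0$ exactly for $k\leq h$. Hence
\begin{equation}\label{sum2}
\sum_{k=1}^h[M/M^k]=\sum F_{ij}=[Y]+R,
\end{equation}
where $R$ has dimension at most $m-3$. So $K$ occurs exactly once on the left, necessarily in the
largest quotient $M/M^h$. Since $K$ is the socle of $Y$ and has multiplicity one in $Y$, this
forces $M^h=M(y')$. Now \eqref{sum2} gives $d(M/M^{h-1})\leq m-3$.

The submodule $M^{h-1}/M^h$ of $Y$ is therefore non-zero. It is self-dual and has simple socle $K$
of multiplicity one, so it equals $K$. Thus $Y/K=M/M^{h-1}$, and $T$ is positive by
Lemma~\ref{crit}.

Now assume that $|b_i-c|=1$ for some $i$. Compare the deformation $\varepsilon_k=kt$ with the one
in which $\varepsilon_i$ is replaced by $t^2$. The only order that changes is $v_{0i}$, which
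becomes $2$. Subtracting the two instances of \eqref{sum}, we see that $D_{0i}$, and hence
$F_{0i}$, is a $\ZZ$-linear combination of composition factors of $M$. By Lemma~\ref{pairs}, $M$
has a composition factor of dimension $m-2$. It occurs in $Y/K$, so $T$ is negative by
Lemma~\ref{crit}.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{s5}

In this section all words are in the alphabet $\{1,2,3\}$.

\begin{lemma}\label{delete}
If the lattice word $u\,123\,v$ is positive, then so is $uv$. If the lattice word $u\,1213\,v$ is
positive, then so is $u1v$.
\end{lemma}

\begin{proof}
Let $T_0$ be any tableau with at most three columns, and $i\in\ZZ$. Let $T_0^+$ be obtained by
adding $i$, $i+1$, $i+2$ to the columns $1$, $2$, $3$ respectively and sorting each column. In
the algebra of quantum matrices with three rows, the maximal minor on the consecutive columns
$i,i+1,i+2$ $q$-commutes with each generator, with an exponent depending only on the column of
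that generator. So it $q$-commutes with the quantum version of $\mathsf{b}_{T_0}$, which is a
weight vector. By \eqref{caldero} and a comparison of leading monomials,
\[
[\{i,i+1,i+2\}]\cdot \mathsf{b}_{T_0}=\mathsf{b}_{T_0^+}.
\]
By Corollary~\ref{cfac}, if $T_0^+$ is positive, then so is $T_0$.

Let $u$ have length $i-1$. The tableau of $u\,123\,v$ is $T_0^+$, where $T_0$ is a relabelling of
the tableau of $uv$. This proves the first claim.

In the tableau of $u\,1213\,v$, the entry $i+2$ is in column $1$ and $i+1$ is in column $2$, so
$i+2$ lies in a lower row. Replace $i+2$ by $i+1$ and decrease all larger entries by one. By
Lemma~\ref{wall}, the result is positive. It has $i$ and $i+1$ in column $1$, $i+1$ in column $2$,
and $i+2$ in column $3$. So it equals $T_0^+$, where $T_0$ is a relabelling of the tableau of
$u1v$. This proves the second claim.
\end{proof}

We collect the negative words that we need. By Theorem~\ref{thyp}, the words
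\begin{equation}\label{neg1}
1(12)^k2\quad(k\geq1),\qquad 12\,1^k\,3\quad(k\geq2),\qquad 1212313
\end{equation}
are negative: their tableaux are $T(1;2,\dots,2)$, $T(2;1,\dots,1)$ and $T(2;3)$. The recording
tableaux of $2132$ and $2133$ both have the negative column word $1122$. So by \eqref{pattern},
every lattice word ending in $2132$ or $2133$ is negative. Finally, the words
\begin{equation}\label{neg2}
112323,\qquad 121233,\qquad 1123213,\qquad 1211233
\end{equation}
correspond to the involutions $215634$, $341265$, $2167534$ and $4531276$, which are known to be
negative, see \cite[Section~4]{CM3}.

\begin{proof}[Proof of Theorem~\ref{tmain}]
The words $1$ and $123$ correspond to one-dimensional modules. The words $1213$ and $1(123)^k2$
correspond to $T(2;\varnothing)$ and $T(1;3,\dots,3)$, which are positive by Theorem~\ref{thyp}.
By \eqref{pattern}, all concatenations of these words are positive.

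We prove the converse by induction on the length. Let $u\gamma$ be a positive lattice word with
last letter $\gamma$. By \eqref{pattern} and induction, $u$ is a concatenation of factors from
\eqref{list}. If $\gamma=1$, we are done.

Otherwise, call the number of letters $\gamma-1$ minus the number of letters $\gamma$ in a word its
{\em excess}. Each word in \eqref{list} has excess $0$ or $1$, and $u$ has positive excess. Write
$u=u'gv$, where $g$ is the last factor of excess $1$. Then $gv\gamma$ is a lattice word, and it is
positive by \eqref{pattern}. It suffices to show that it belongs to \eqref{list}.

{\em Case $\gamma=2$.} Here $g$ is $1$ or $1213$, and each factor of $v$ is $123$ or of the form
$1(123)^j2$. If there are $k\geq1$ factors of the second kind, then Lemma~\ref{delete} reduces
$gv2$ to $1(12)^k2$, which is negative by \eqref{neg1}. So $v$ is a power of $123$. If $g=1213$,
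then $gv2$ reduces to $12132$, which ends in $2132$. Hence $g=1$, and $gv2$ is in \eqref{list}.

{\em Case $\gamma=3$.} Here $g=1(123)^i2$, and each factor of $v$ is $1$, $123$ or $1213$. Let $k$
be the number of factors of $v$ different from $123$. If $k\geq2$, then Lemma~\ref{delete} reduces
$gv3$ to $12\,1^k\,3$, which is negative by \eqref{neg1}. If $k=1$ and the factor in question is
$1213$, then $gv3$ reduces to $1212133$, which ends in $2133$. Therefore $gv3$ is one of
\[
1(123)^i\,2\,(123)^j\,3,\qquad 1(123)^i\,2\,(123)^j\,1\,(123)^l\,3.
\]
If some exponent is non-zero, delete all but one of the displayed copies of $123$. The result is
$1212313$ or a word from \eqref{neg2}, and these are negative. So all exponents vanish, and $gv3$
is $123$ or $1213$.
\end{proof}

\section{Application to enumeration}\label{s6}

\begin{corollary}\label{count}
Let $p_n$ be the number of $1234$-avoiding involutions $w\in S_n$ for which $L(w\cdot0)$ is
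positive, with $p_0=1$. Then
\[
\sum_{n\geq0}p_nt^n=\frac{1-t^3}{1-t-t^2-2t^3+t^6+t^7}.
\]
\end{corollary}

\begin{proof}
No non-empty proper suffix of a word in \eqref{list} is a lattice word. So factorizations into
these words are unique, and by Theorem~\ref{tmain} the series equals
$\big(1-t-t^3-t^4-t^2/(1-t^3)\big)^{-1}$.
\end{proof}

The values for $n=1,\dots,8$ are $1,2,4,8,16,31,61,121$. For example, $20$ of the $51$ involutions
in $S_6$ which avoid $1234$ are negative, in agreement with the list in \cite[Section~4]{CM3}.

\end{document}
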